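\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\sc Remark}

\title{Squeezing the Hilbert ball with a single swap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Abbondandolo's theorem that a large ball in $\ell^2$ can be squeezed into a thin cylinder by a smooth global symplectomorphism which, together with its inverse, is bounded on bounded sets. The original proof uses an infinite composition of nonlinear maps. Here the squeezing map is a linear map followed by the flow of one explicit autonomous Hamiltonian.
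\end{abstract}

\section*{Introduction}

Let $\HH$ be the space $\ell^2=\ell^2(\N,\C)$, where $\N=\{1,2,\dots\}$, with Hermitian product $\langle x,y\rangle_{\C}=\sum_n x_n\bar y_n$, norm $\|\cdot\|$, and symplectic form $\omega_0:=\im\langle\cdot,\cdot\rangle_{\C}$. Smoothness always refers to the underlying real Hilbert space. By a global symplectomorphism we mean a smooth diffeomorphism of $\HH$ onto $\HH$ which preserves $\omega_0$. We write
\[
B_R:=\{x\in\HH \mid \|x\|<R\}, \qquad Z_r:=\{x\in\HH \mid |x_1|<r\}.
\]
With $\C^n$ in place of $\HH$, Gromov \cite{gro85} proved that $B_R$ embeds symplectically into $Z_r$ only if $R\leq r$.

In infinite dimensions, this obstruction is known to persist for several classes of maps. Kuksin \cite{kuk95} treated compact perturbations of linear flows. Bourgain \cite{bou94} treated the periodic cubic Schr\"odinger equation, and Colliander, Keel, Staffilani, Takaoka and Tao \cite{ckstt05} the periodic KdV equation. These proofs go through finite dimensional approximations. Working directly in Hilbert space, Abbondandolo and Majer \cite{ama15} obtained non-squeezing when the image of the ball is convex and certain derivatives are bounded, and Sukhov and Tumanov \cite{st16} obtained it under regularity assumptions in Hilbert scales. The general question was recently answered in the negative by Abbondandolo \cite{abb26}, whose result is the following.

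\begin{thm*}
For all $R>r>0$, there is a smooth global symplectomorphism $\varphi$ of $\HH$ such that
\[
\varphi(B_R)\subset Z_r
\]
and such that $\varphi(A)$ and $\varphi^{-1}(A)$ are bounded whenever $A\subset\HH$ is bounded.
\end{thm*}

The purpose of this note is to give a simpler proof. The only earlier proof we know of is the one in \cite{abb26}. There, $\varphi$ is a translation followed by an infinite composition of Hamiltonian diffeomorphisms, each with its own cut-off threshold. One has to show that the partial compositions and their inverses stabilize locally, and then to follow a point through all the steps; this is done by means of two monotone quantities, two arguments by contradiction, and an induction. None of these steps is needed below. Our map is a linear map followed by a single Hamiltonian flow, so its inverse is obtained by reversing time, and the first coordinate of the image is given by a closed formula.

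\medskip

The idea can be told in the language of the Hilbert hotel used in \cite{abb26}. Since our sequences are square summable, the distant rooms are almost empty. To free the first room there is no need to move every guest: one swap with a distant room suffices. The difficulty is that the choice of this room depends on the point, and the swap alters the data on which the choice was based. We avoid this by making the choice from a copy of the data. Write points as $(u,z,w)\in\C\oplus\ell^2\oplus\ell^2$, where $u$ is the coordinate to be made small. After a \emph{linear} symplectic map, $z$ is close to $\bar w$ on the whole ball. Looking only at the moduli $|w_n|$, we choose a unit vector $v(w)$ supported in a small tail of $w$; it is then almost orthogonal to $z$ as well. The Hamiltonian
\[
H(u,z,w)=\im\bigl(\bar u\,\langle z,v(w)\rangle_{\C}\bigr)
\]
conserves these moduli, hence also $v(w)$, and in time $\pi/2$ it replaces $u$ by the small number $\langle z,v(w)\rangle_{\C}$.

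Several ingredients are taken from \cite{abb26}: using half of the coordinates as controls, applying cut-off functions to the norms of tails, generating a swap by $\im(\bar x_1x_2)$, and obtaining boundedness from a norm-preserving nonlinear factor. The linear map is classical. It is the two-mode squeezing transformation of quantum optics \cite{cs85}; for copying by linear symplectic maps, see also \cite{fen12}. What is added here is the observation that such a copy lets one swap do the work of the infinite composition.

\section{Setting and first comments}
\label{s:setting}

The unitary map $x\mapsto \bigl(x_1,(x_{2n})_{n\in\N},(x_{2n+1})_{n\in\N}\bigr)$ allows us to write
\[
\HH=\C\oplus\ell^2\oplus\ell^2, \qquad Z_r=\{(u,z,w)\in\HH \mid |u|<r\}.
\]
As in \cite{abb26}, the Hamiltonian vector field of a smooth function $H:\HH\to\R$ is defined by $\omega_0(X_H,\cdot)=dH$, so that Hamilton's equations are
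\begin{equation}
\label{e:ham}
\dot u=2i\,\frac{\partial H}{\partial\bar u}, \qquad \dot z_n=2i\,\frac{\partial H}{\partial\bar z_n}, \qquad \dot w_n=2i\,\frac{\partial H}{\partial\bar w_n}.
\end{equation}
We use two standard facts. If $X_H$ is complete, then its flow $\phi_H^t$ consists of smooth global symplectomorphisms. If $H$ is invariant under the flow of $X_F$, then $F$ is constant along the integral curves of $X_H$, because $dF(X_H)=-dH(X_F)=0$ (Noether's theorem).

For $\eps>0$, let
\[
N_\eps:=\{(u,z,w)\in\HH \mid \|z-\bar w\|<\eps\},
\]
where $\bar w:=(\bar w_n)_{n\in\N}$. The nonlinear part of the construction is the next statement.

\begin{prop}
\label{p:main}
For each $\eps>0$, some smooth global symplectomorphism $\psi$ of $\HH$ preserves the norm and satisfies
\[
\psi(N_\eps)\subset Z_{2\eps}.
\]
\end{prop}

Let us deduce the theorem. For the quadratic Hamiltonian $-\im\sum_n z_nw_n$, equations \eqref{e:ham} read $\dot u=0$, $\dot z=\bar w$, $\dot w=\bar z$. Their flow is the group of bounded real linear symplectomorphisms
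\[
L_t(u,z,w)=(u,\; z\cosh t+\bar w\sinh t,\; w\cosh t+\bar z\sinh t),
\]
which multiplies $z-\bar w$ by $e^{-t}$. On $B_R$ we have $\|z-\bar w\|<2R$. Hence $L:=L_{\log(4R/r)}$ maps $B_R$ into $N_{r/2}$. Take $\psi$ from Proposition \ref{p:main} with $\eps=r/2$, and put
\[
\varphi:=\psi\circ L.
\]
Then $\varphi$ is a smooth global symplectomorphism and $\varphi(B_R)\subset Z_r$. The operators $L^{\pm1}$ are bounded and the maps $\psi^{\pm1}$ preserve the norm, so $\varphi^{\pm1}$ are bounded on bounded sets. This proves the theorem.

The proposition is proved in the next two sections. None of the remarks in this note is needed for the proof.

\begin{rem}
The map $\psi$ will be $\phi_H^{\pi/2}$ for an autonomous Hamiltonian $H$. As $L$ does not change $u$, the conjugate $L^{-1}\circ\psi\circ L$ also has all the properties required in the theorem, and it is the time-one map of the autonomous Hamiltonian $\frac{\pi}{2}H\circ L$. In \cite{abb26}, an autonomous example is obtained by a further construction in the extended phase space.
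\end{rem}

\section{The building block}

Fix $\eps>0$. We first make a smooth choice of an almost empty room.

\begin{lem}
\label{l:room}
There is a smooth map $v=(v_n)_{n\in\N}:\ell^2\to\ell^2$ such that, for every $w\in\ell^2$:
\begin{enumerate}[(a)]
\item $\|v(w)\|=1$;
\item $v(w)$ depends only on the moduli $|w_1|,|w_2|,\dots$;
\item $\sum_n|w_n|\,|v_n(w)|<\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\eps^2/2]$ and to $0$ on $[\eps^2,+\infty)$. Set
\[
\tau_n(w):=\sum_{j\geq n}|w_j|^2, \qquad g(w):=\bigl(2^{-n}\chi(\tau_n(w))\bigr)_{n\in\N}, \qquad v(w):=\frac{g(w)}{\|g(w)\|}.
\]
The tails $\tau_n(w)$ decrease to $0$, so the open sets $\{\tau_k<\eps^2/2\}$, $k\in\N$, cover $\ell^2$. On the $k$-th of these sets, the components of $g$ of index $n\geq k$ are the constants $2^{-n}$, and the finitely many others are smooth. Thus $g:\ell^2\to\ell^2$ is smooth and nowhere zero. Therefore $v$ is well defined and smooth, and it satisfies (a) and (b).

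Let $m=m(w)$ be the first index with $\tau_m(w)<\eps^2$. Then $v_n(w)=0$ for $n<m$. By the Cauchy--Schwarz inequality, the sum in (c) is at most $\tau_m(w)^{1/2}<\eps$.
\end{proof}

\begin{rem}
This lemma is the step which fails in finite dimensions. By (a) and (c), the map $\eps v$ sends the closed ball of radius $\eps$ continuously into itself and has no fixed point. Brouwer's theorem forbids this in $\C^n$. That it can happen in $\ell^2$ goes back to Kakutani \cite{kak43}.
\end{rem}

\section{Construction of the map $\psi$}

With $v$ as in Lemma \ref{l:room}, consider the smooth Hamiltonian
\[
H(u,z,w):=\im(\bar u\,\zeta)=\frac{1}{2i}\bigl(\bar u\,\zeta-u\,\bar\zeta\bigr), \qquad \mbox{where } \zeta:=\langle z,v(w)\rangle_{\C}.
\]

\begin{lem}
\label{l:flow}
The vector field $X_H$ is complete. Along its integral curves, the norm and all the moduli $|w_n|$ are constant, and
\begin{equation}
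\label{e:rot}
u(t)=u(0)\cos t+\zeta(0)\sin t, \qquad \zeta(t)=\zeta(0)\cos t-u(0)\sin t.
\end{equation}
\end{lem}

\begin{proof}
Let $(u(t),z(t),w(t))$ be a maximal integral curve. The Hamiltonian flow of $|w_n|^2$ rotates the coordinate $w_n$ and fixes the others, so it leaves $H$ invariant by Lemma \ref{l:room} (b). By Noether's theorem, each $|w_n(t)|$ is constant. Using (b) again, the unit vector $e:=v(w(t))$ does not depend on $t$. The first two equations in \eqref{e:ham} are
\[
\dot u=\zeta, \qquad \dot z=-u\,e.
\]
Hence $\dot\zeta=\langle\dot z,e\rangle_{\C}=-u$, which gives \eqref{e:rot}. It also follows that $z-\zeta e$, the component of $z$ orthogonal to $e$, is constant. So the squared norm
\[
\bigl(|u|^2+|\zeta|^2\bigr)+\|z-\zeta e\|^2+\|w\|^2
\]
is a sum of three constants.

It remains to check completeness. We have just seen that $(u(t),z(t))$ moves along a periodic curve. Moreover, $w(t)$ stays in the set $\{w\in\ell^2 \mid |w_n|=|w_n(0)| \mbox{ for all } n\}$, which is compact because it is closed and bounded and has uniformly small tails. So the integral curve lies in a compact set, on which $X_H$ is bounded. At a finite endpoint of its interval of definition, the curve would therefore have a limit and could be continued. Hence it is defined on all of $\R$.
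\end{proof}

We can now prove Proposition \ref{p:main}. By Lemma \ref{l:flow},
\[
\psi:=\phi_H^{\pi/2}
\]
is a smooth global symplectomorphism which preserves the norm, and the first coordinate of $\psi(u,z,w)$ is $\langle z,v(w)\rangle_{\C}$. If $(u,z,w)\in N_\eps$, then Lemma \ref{l:room} (a) and (c) give
\[
|\langle z,v(w)\rangle_{\C}|\leq\|z-\bar w\|+|\langle\bar w,v(w)\rangle_{\C}|<\eps+\eps.
\]
Thus $\psi(N_\eps)\subset Z_{2\eps}$. The proof of the proposition, and of the theorem, is complete. \qed

\medskip

We end with two comparisons with \cite{abb26}.

\begin{rem}
The theorem is derived in \cite{abb26} from a different intermediate statement, Proposition 1.1 of that paper. On $\C^2\oplus\ell^2\oplus\ell^2$ with coordinates $(u,c,z,w)$, it provides, for all $r,s>0$, a norm-preserving global symplectomorphism mapping $\{|c|\geq s\}$ into $\{|u|<r\}$. Two swaps give this statement too.

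Take $\eps=\min\{r,s\}$. First apply $\psi$ to the triple $(c,w,z)$, in this order, and call the result $(c',w',z')$. Then apply $\psi$ to the triple $(u,z',w')$. By Lemma \ref{l:flow}, we have $|z_n'|=|z_n|$ for all $n$ and $\langle w',v(z)\rangle_{\C}=-c$. Since $v(z)$ is supported in the indices $n\geq m(z)$, the inequality $|c|\geq s$ forces $\tau_{m(z)}(w')\geq\eps^2$, that is, $m(w')>m(z)=m(z')$. The final value of the coordinate $u$ then has modulus
\[
|\langle z',v(w')\rangle_{\C}|\leq\tau_{m(w')}(z')^{1/2}\leq\tau_{m(z')}(z')^{1/2}<\eps\leq r.
\]
Composing with the translation $c\mapsto c+R+s$, as in \cite{abb26}, one also recovers a squeezing map which sends $B_R$ into $Z_r\cap B_{2R+s}$.
\end{rem}

\begin{rem}
It is asked in \cite{abb26} whether squeezing is possible when all derivatives are bounded on bounded sets. Our example does not answer this, because, like the original one, it is not uniformly continuous on bounded sets. To see this, let $a$ be the smallest zero of $\chi$, and choose $a_n\in(0,a)$ with $\chi(a_n)=2^{-n}$, so that $a_n\to a$. If $(e_n)$ is the standard basis of $\ell^2$, then $g(\sqrt{a_n}\,e_n)$ has first component $2^{-n-1}$ and norm at most $2^{-n}$. Hence
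\[
v_1(\sqrt{a_n}\,e_n)\geq\tfrac12, \qquad \mbox{while} \qquad v_1(\sqrt{a}\,e_n)=0.
\]
The claim follows, since $v_1(w)$ is the first coordinate of $\psi(0,e_1,w)$.
\end{rem}

\end{document}
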